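\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{\bf COMMENT ON THE CONVOLUTION RULE FOR PRICE CHANGES:\\
THE SHARP ERROR DUE TO VOLATILITY CORRELATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In 1996, Arneodo et al.\ \cite{Arneodo} questioned a proposed analogy between exchange rates and turbulence \cite{Peinke}. They observed that price changes have a white spectrum, and that their distribution over long delays is close to a convolution power of the five-minute distribution. They argued, without an estimate, that volatility correlations perturb this rule only slightly and leave the central limit theorem intact. The autocorrelation of squared price changes was soon found to decay very slowly, like $k^{-\nu}$ with $\nu\approx0.37$ for S\&P 500 futures \cite{Cont}, and cascades with a white spectrum were later constructed \cite{MRW}. It therefore matters how large the perturbation can be.

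We determine its worst-case size. Suppose that the price is a martingale whose increments are stationary with a finite fourth moment, and that their squares have autocorrelation $O(k^{-\nu})$. The largest possible error in the cumulative distribution after $n$ steps is then of order $n^{-\nu/2}$ for $\nu<\frac12$, $n^{-1/4}\log n$ for $\nu=\frac12$, and $n^{-\nu/(1+2\nu)}$ for $\frac12<\nu<1$. For summable correlations it is of order $n^{-1/3}$. No model of the volatility and no mixing condition is needed.

The precise result also allows an infinite fourth moment. Let the price changes $X_k$ be martingale differences, let $S_n=X_1+\dots+X_n$, and put
\[
\Delta_n=\sup_x\big|\Prob(S_n\le x)-\Phi(x/\sqrt n)\big|,
\]
where $\Phi$ is the standard normal distribution function. Fix $1<p<\infty$ and $0<\nu\le\min(1,2-2/p)$. The largest $\nu$ is the one given by independent changes with $2p$ moments. The only further hypothesis is
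\begin{equation}
\Big\|\sum_{i=k+1}^{k+r}(X_i^2-1)\Big\|_p\le K\,r^{1-\nu/2}
\qquad\text{for all $k$ and all $r\ge1$.}
\label{H}
\end{equation}
For a stationary sequence of unit variance and $p=2$, the square of the left side is $\sum_{|k|<r}(r-|k|)\Gamma(k)$, where $\Gamma(k)=\mathrm{Cov}(X_0^2,X_k^2)$. In that case (\ref{H}) follows from
\begin{equation}
|\Gamma(k)|\le K'(1+|k|)^{-\nu}\quad\text{if }\nu<1,
\qquad\quad
\sum_k|\Gamma(k)|\le K'\quad\text{if }\nu=1.
\label{cov}
\end{equation}
Set $\nu_c=1-1/p$ and
\[
\rho_n=\begin{cases}
n^{-\nu/2}, & \nu<\nu_c,\\
n^{-\nu/2}\log n, & \nu=\nu_c,\\
n^{-p\nu/(2+2p\nu)}, & \nu>\nu_c.
\end{cases}
\]
We prove three statements.

(A) {\it Every martingale difference sequence obeying (\ref{H}), stationary or not, has $\Delta_n\le C\rho_n$ for all $n\ge2$, where $C$ depends only on $p,\nu,K$.}

(B) {\it There are $K,K',c>0$, depending only on $p,\nu$, such that for each large $n$ some strictly stationary martingale difference sequence obeys (\ref{H}) and has
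\[
\Prob(S_n\le\sqrt n)-\Phi(1)\ge c\rho_n .
\]
Its law is invariant under $X\to-X$, and each $X_k$ is conditionally Gaussian with variance in $[\frac12,\frac32]$. If $p=2$, it also obeys (\ref{cov}).}

(C) {\it For any $b_n\to0$, a single stationary ergodic martingale difference sequence obeys (\ref{H}), and (\ref{cov}) if $p=2$, and has $\Delta_n\ge b_n\rho_n$ for infinitely many $n$.}

The same rates govern the convolution rule. For a stationary sequence, the $n$-fold convolution of the law of $X_0$ is within $Cn^{-\min(1/2,\,p-1)}$ of the Gaussian, by the Berry--Esseen--Katz theorem \cite{Katz}. This is $o(\rho_n)$, since the exponent of $\rho_n$ is below $\frac12$ and at most $\nu/2<p-1$. The Gaussian in $\Delta_n$ may therefore be replaced by the convolution power used in \cite{Arneodo}.

These rates should be compared with those previously available under (\ref{H}). Take $p=2$. The Heyde--Brown inequality \cite{HB} gives the exponent $\nu/5$. Haeusler \cite{Haeusler} and Mourrat \cite{Mourrat} showed that this inequality is optimal, but it uses the quadratic variation of the whole window only, whereas stationarity also controls every subwindow. Theorem 2.1 of Dedecker, Merlev\`ede and Rio \cite{DMR09}, with the remarks following it, gives every exponent below $\nu/(2+2\nu)$. Up to logarithms and arbitrarily small losses, the exponents are:
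\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
 & $\nu=0.37$ & $\nu=1/2$ & $\nu=1$\\ \hline
Ref.~\cite{HB} & 0.074 & 1/10 & 1/5\\
Ref.~\cite{DMR09} & 0.135 & 1/6 & 1/4\\
sharp value & 0.185 & 1/4 & 1/3
\end{tabular}
\end{center}
Recent work bounds Wasserstein distances \cite{DMR23,FKS,Bonis}, in \cite{Bonis} through fluctuations of partial variances. Passing to $\Delta_n$ costs a power: even a quadratic Wasserstein bound $n^{-\nu/2}$ would give only $n^{-\nu/3}$, which is weaker than (A) for all $\nu<1$. Rates near $n^{-1/2}$ are known under stronger assumptions on the dependence \cite{Bolthausen,Jirak}. The kurtosis calculation of \cite{Cont}, in which signs are independent of amplitudes, suggests an error $n^{-\nu}$. By (B), this can fail even for symmetric price changes.

Statement (A) also closes a gap for martingales with unit conditional variances and bounded moments of order $q$. A nonstationary example with $\Delta_n\ge cn^{-(q-2)/(2q-2)}$ is given in \cite{DMR22} for all $q>2$, with a matching upper bound for $q<3$. Taking $p=q/2$ and $\nu=2-2/p$ in (A), which (\ref{Burk}) below permits, gives the matching bound for $3\le q\le4$ as well.

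We use two standard facts \cite{HH}. First, by Burkholder's inequality, martingale differences $\xi_i$ satisfy
\begin{equation}
\Big\|\sum_i\xi_i\Big\|_p\le C_p\Big(\sum_i\|\xi_i\|_p^{\bar p}\Big)^{1/\bar p},
\qquad \bar p=\min(p,2).
\label{Burk}
\end{equation}
Our range of $\nu$ ensures that $1/\bar p\le1-\nu/2$. Second, the Skorokhod embedding realizes the law of $(S_k)$ as $S_k=B(\tau_k)$. Here $B$ is a Brownian motion in a filtration $(\G_t)$, and $0=\tau_0\le\tau_1\le\cdots$ are stopping times. The variables $\tau_k-\tau_{k-1}-X_k^2$ are martingale differences, and $\|\tau_k-\tau_{k-1}\|_p\le C_p\|X_k^2\|_p$. Below, $c$ and $C$ are positive constants depending only on $p,\nu,K$.

The mechanism behind (A) is that the final time $\tau_n$ can be forecast better and better as it approaches. Each revision of the forecast matters only if the price is then near the level $x$. We use the embedding as in \cite{HB}, and we bound the probability of being near $x$ by the unknown error itself, as in \cite{Bolthausen}. The gain comes from the sequence of forecasts.

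Since $\|X_k^2\|_p\le K+1$, (\ref{H}) and (\ref{Burk}) give
\begin{equation}
\|\tau_n-\tau_{n-m}-m\|_p\le Cm^{1-\nu/2},\qquad 1\le m\le n.
\label{clock}
\end{equation}
Let $m_0=\lceil n^{1/(1+p\nu)}\rceil$ and $m_j=\min(2^jm_0,n)$, and let $J$ be the first index with $m_J=n$. For $0\le j\le J$ put
\[
\sigma_j=\tau_{n-m_j},\qquad T_j=\sigma_j+m_j,\qquad
\epsilon_j=m_j^{-\nu/2},\qquad \delta_j=\sqrt{m_j/n}.
\]
Thus $T_j$ is the forecast made at time $\sigma_j$, and $T_J=n$. Define
\[
F_j(x)=\Prob(B(T_j)\le x),\qquad
d=\max_j\sup_x|F_j(x)-\Phi(x/\sqrt n)|.
\]

Given $\G_{\sigma_j}$, the increment $B(T_j)-B(\sigma_j)$ is centered Gaussian with variance $m_j$. Hence, for every $y$,
\[
\big(\Phi(1)-\tfrac12\big)\,\Prob\big(y<B(\sigma_j)\le y+\sqrt{m_j}\big)
\le F_j(y+2\sqrt{m_j})-F_j(y)\le\delta_j+2d.
\]
Fix $x$ and write $z_j=x-B(\sigma_j)$. Summing over adjacent intervals of length $\sqrt{m_j}$ gives
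\begin{equation}
\E\,e^{-z_j^2/(4m_j)}\le C(\delta_j+d).
\label{near}
\end{equation}

The revision $D_j=T_{j+1}-T_j$ is $\G_{\sigma_j}$-measurable, and $\|D_j\|_p\le Cm_j\epsilon_j$ by (\ref{clock}). On the event $|D_j|\le m_j/2$, the conditional probabilities of $B(T_j)\le x$ and of $B(T_{j+1})\le x$ given $\G_{\sigma_j}$ are $\Phi(z_j/\sqrt{m_j})$ and $\Phi(z_j/\sqrt{m_j+D_j})$. For $m/2\le v\le3m/2$ we have $|\partial_v\Phi(z/\sqrt v)|\le Cm^{-1}e^{-z^2/(4m)}$. The inequalities of Markov and H\"older, with (\ref{near}), now give
\begin{align*}
|F_{j+1}(x)-F_j(x)|
&\le\Prob(|D_j|>m_j/2)+\frac{C}{m_j}\,\E\big[|D_j|\,e^{-z_j^2/(4m_j)}\big]\\
&\le C\epsilon_j^p+C\epsilon_j(\delta_j+d)^{\nu_c}.
\end{align*}
Sum over $j<J$. Since $F_J(x)=\Phi(x/\sqrt n)$ and the $\epsilon_j$ decrease geometrically,
\[
d\le C\epsilon_0^p+C\sum_{j<J}\epsilon_j\delta_j^{\nu_c}+C\epsilon_0\,d^{\,1-1/p}.
\]
By Young's inequality the last term is at most $d/2+C\epsilon_0^p$, so it can be absorbed.

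It remains to compare $B(\tau_n)$ with $B(T_0)$. By (\ref{clock}), both times lie in $[\sigma_0,\sigma_0+2m_0]$ outside an event of probability at most $C\epsilon_0^p$. If they do, and exactly one of the two values is at most $x$, then $B$ visits $x$ during that interval. By the reflection principle, such a visit has conditional probability at most $e^{-z_0^2/(4m_0)}$. Using (\ref{near}) and the bound on $d$, we obtain
\begin{equation}
\Delta_n\le C\Big[\sqrt{m_0/n}+m_0^{-p\nu/2}
+n^{-\nu_c/2}\sum_{j<J}m_j^{(\nu_c-\nu)/2}\Big].
\label{upper}
\end{equation}
The first two terms are of order $n^{-p\nu/(2+2p\nu)}$, which is at most $n^{-\nu/2}$ when $\nu\le\nu_c$. The sum is dominated by its largest scale if $\nu<\nu_c$, has $O(\log n)$ equal terms if $\nu=\nu_c$, and is dominated by $m_0$ if $\nu>\nu_c$. In each case (\ref{upper}) is at most $C\rho_n$. This proves (A).

To prove (B), we let the variance depend on which side of a threshold the price lies. This idea comes from the examples of \cite{Bolthausen,Mourrat}, which are nonstationary because they use the endpoints of the observation window. We use a moving window instead, and we superpose the feedback at several scales.

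Let $0<\kappa\le1/8$ and $0<\theta\le1/28$. They will be fixed below, and until then $c$ and $C$ do not depend on them. Choose the set of scales
\[
\M=\begin{cases}
\{\kappa n\}, & \nu<\nu_c,\\
\{2^{-j}\kappa n:\ j\ge0\}\cap[n^{1-\nu/2},\infty), & \nu=\nu_c,\\
\{n^{1/(1+p\nu)}\}, & \nu>\nu_c.
\end{cases}
\]
Take $n$ so large that $\M$ is nonempty and lies in $[\max(2,n^{1/(1+p\nu)}),\kappa n]$. From now on, sums over $m$ run over $\M$. Put
\[
m_*=\min\M,\qquad \delta_m=\sqrt{m/n},\qquad
\eta_m=\theta\,m^{-\nu/2}\delta_m^{-1/p},\qquad a=2\sum_m m\eta_m .
\]
If $\nu\ne\nu_c$, there is one scale and $\eta_m\le\theta$. If $\nu=\nu_c$, then $m\eta_m=\theta n^{1/(2p)}\sqrt m$, so that $a\le7\theta n^{1-\nu/2}$. In all cases,
\begin{equation}
a\le7\theta m_*\le m_*/4,\qquad \sum_m\eta_m\le 1/8.
\label{small}
\end{equation}

Let $B$ now be a two-sided Brownian motion with $B(0)=0$, and let $\G_t$ be generated by its increments before time $t$. Set $x=\sqrt n$, $Y(s)=B(s)-B(s-n)$, and
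\[
\gamma(y)=ye^{-y^2/2},\qquad
g_m(y)=\gamma\Big(\frac{y-x}{\sqrt m}\Big)-\gamma\Big(\frac{y+x}{\sqrt m}\Big).
\]
The function $g_m$ is even, $|g_m|\le2$, and $\int|g_m|\le4\sqrt m$. Define
\begin{gather*}
U_m(t)=\eta_m\int_{t-2m}^{t-m}g_m(Y(s))\,ds,\qquad U=\sum_mU_m,\\
\tau(t)=t+U(t),\qquad X_k=B(\tau(k))-B(\tau(k-1)).
\end{gather*}

We have $|U|\le a$ and, by (\ref{small}), $|U'|\le\frac12$. Thus $v_k=\tau(k)-\tau(k-1)$ lies in $[\frac12,\frac32]$. Both $\tau(k-1)$ and $\tau(k)$ are $\G_{k-m_*}$-measurable and at least $k-m_*$. They are therefore stopping times, and given $\G_{\tau(k-1)}$ the change $X_k$ is centered Gaussian with variance $v_k$. The sequence is strictly stationary, and $\E v_k=1$ because $U$ is stationary. It is symmetric because $B\to-B$ leaves $\tau$ unchanged. Terms more than $2n$ apart depend on disjoint increments of $B$, and so are independent.

To check (\ref{H}), note that $Y(s)$ has density at most $n^{-1/2}$, so $\|g_m(Y(s))\|_p\le C\delta_m^{1/p}$. The scales form a geometric progression, whence
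\[
\|U(k+r)-U(k)\|_p\le C\sum_m m^{-\nu/2}\min(r,m)\le Cr^{1-\nu/2}.
\]
This bounds the block sums of $v_i-1$. Those of $X_i^2-v_i$ are bounded by (\ref{Burk}), and (\ref{H}) follows.

The remaining estimates use a Gaussian identity. Let $\varphi_m$ be the centered normal density of variance $m$, so that $\gamma(y/\sqrt m)=-\sqrt{2\pi}\,m\,\varphi_m'(y)$. For a centered Gaussian pair $(\xi,\xi')$, the function $f(y_1,y_2)=\E[\varphi_m(y_1-\xi)\varphi_{m'}(y_2-\xi')]$ is the centered Gaussian density whose covariance matrix $\Lambda$ is that of the pair plus $\mathrm{diag}(m,m')$. Differentiating gives
\begin{gather}
\E\Big[\gamma\Big(\frac{\xi-y_1}{\sqrt m}\Big)\gamma\Big(\frac{\xi'-y_2}{\sqrt{m'}}\Big)\Big]
=2\pi mm'\,\partial_1\partial_2f(y),\label{id}\\
\partial_1\partial_2f(y)=f(y)\Big[(\Lambda^{-1}y)_1(\Lambda^{-1}y)_2+\frac{\Lambda_{12}}{\det\Lambda}\Big].
\label{id2}
\end{gather}

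We now estimate the distribution of $S_n=B(n+U(n))-V$, where $V=B(\tau(0))$. The strong Markov property at $\tau(0)=U(0)$ gives $\Prob(B(n)-V\le x)=\E\,\Phi(x/\sqrt{n-U(0)})$. Since $m\le\kappa n$,
\begin{equation}
|\Prob(B(n)-V\le x)-\Phi(1)|\le\frac Cn\,\E|U(0)|\le C\kappa\sum_m\eta_m\delta_m.
\label{start}
\end{equation}
Next add the terms $U_m(n)$ to the final time one by one, largest scale first. With $R_m=\sum_{m'>m}U_{m'}(n)$, scale $m$ changes the probability by
\[
I_m=\Prob\big(B(n+R_m+U_m(n))-V\le x\big)-\Prob\big(B(n+R_m)-V\le x\big).
\]
The variables $R_m$, $U_m(n)$, $V$ and $Z=B(n-m)-x$ are $\G_{n-m}$-measurable, and both final times exceed $n-m$. Conditioning on $\G_{n-m}$ and differentiating in the variance gives
\[
I_m=\frac1{\sqrt{8\pi}}\,\E\int_{m+R_m}^{m+R_m+U_m(n)}
\gamma\Big(\frac{Z-V}{\sqrt v}\Big)\frac{dv}v .
\]

In this integral $|v-m|\le a\le m/4$. The functions $\gamma$, $\gamma'$ and $y\gamma'(y)$ are bounded, so the integrand differs from $\gamma(Z/\sqrt m)/m$ by at most $Cm^{-1}(a/m+|V|/\sqrt m)$. The variable $V$ is $\G_a$-measurable, and $\E|V|\le\E\max_{|t|\le a}|B(t)|\le C\sqrt a$. Given $\G_a$, each $Y(s)$ with $n-2m\le s\le n-m$ is Gaussian with variance $s-a\ge n/2$. Hence $\E[\,|U_m(n)|\mid\G_a]\le Cm\eta_m\delta_m$. With (\ref{small}), this yields
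\begin{equation}
I_m\ge\frac{\eta_m}{\sqrt{8\pi}\,m}\int_{n-2m}^{n-m}
\E\big[g_m(Y(s))\,\gamma(Z/\sqrt m)\big]\,ds-C\sqrt\theta\,\eta_m\delta_m.
\label{Im}
\end{equation}

Write $s=n-u$ with $m\le u\le2m$, and apply (\ref{id}) to the pair $(Y(s),B(n-m))$ with $m'=m$. The expectation in (\ref{Im}) equals $2\pi m^2[\partial_1\partial_2f(x,x)-\partial_1\partial_2f(-x,x)]$, where
\[
\Lambda=\begin{pmatrix}n+m&n-u\\ n-u&n\end{pmatrix},\qquad
2nm\le\det\Lambda\le5nm\le n^2 .
\]
At $y=(x,x)$ we have $\Lambda^{-1}y=x\,(u,\,m+u)/\det\Lambda$. Both entries are positive and $y\cdot\Lambda^{-1}y\le5/2$, so (\ref{id2}) gives $\partial_1\partial_2f(x,x)\ge cn(nm)^{-3/2}$. At $y=(-x,x)$ we have $\Lambda^{-1}y=x\,(u-2n,\,2n+m-u)/\det\Lambda$. The bracket in (\ref{id2}) is then at most $-n^3/(\det\Lambda)^2+n/\det\Lambda\le0$. The expectation in (\ref{Im}) is therefore at least $c\delta_m$. Summing over $m$ and using (\ref{start}),
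\[
\Prob(S_n\le\sqrt n)-\Phi(1)\ge\big(c-C\sqrt\theta-C\kappa\big)\sum_m\eta_m\delta_m .
\]
Fix $\theta$ and $\kappa$ so small that the factor in parentheses is at least $c/2$. Finally,
\[
\sum_m\eta_m\delta_m=\theta\,n^{-\nu_c/2}\sum_m m^{(\nu_c-\nu)/2}
\]
is of order $\rho_n$ for each of the three choices of $\M$. This is the lower bound in (B).

We must still verify (\ref{cov}) when $p=2$. In that case $\eta_m=\theta n^{1/4}m^{-1/4-\nu/2}$. Since $\Gamma(0)$ is bounded and $\Gamma(k)=0$ for $k>2n$, let $1\le k\le2n$. Put
\[
w_k=v_k-1=\sum_m\eta_m\int_{k-1}^k\big[g_m(Y(t-m))-g_m(Y(t-2m))\big]\,dt .
\]
Conditioning on $\G_{\tau(k-1)}$ gives
\begin{equation}
\Gamma(k)=\E[w_0w_k]+\E[(X_0^2-v_0)w_k].
\label{split}
\end{equation}

For the first term, (\ref{id2}) implies $|\partial_1\partial_2f|\le C\,\mathrm{tr}\Lambda\,(\det\Lambda)^{-3/2}$, because $|\Lambda^{-1}y|^2\le(\mathrm{tr}\Lambda/\det\Lambda)\,y\cdot\Lambda^{-1}y$. For the pair $(Y(s),Y(t))$ with $u=|t-s|\le3n$,
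\[
\det\Lambda=(n+m)(n+m')-(n-u)_+^2\ge n(m+m'+u)/3 .
\]
By (\ref{id}), then,
\[
\big|\E[g_m(Y(s))\,g_{m'}(Y(t))]\big|\le Cmm'\,n^{-1/2}(m+m'+u)^{-3/2}.
\]
The times occurring in $w_0w_k$ satisfy $u\le3n$ and $|u-k|\le3(m+m')$, so $m+m'+u\ge(m+m'+k)/4$. Hence
\[
|\E[w_0w_k]|\le C\sum_{m,m'}\frac{(mm')^{3/4-\nu/2}}{(m+m'+k)^{3/2}}
\le C\Big(\sum_m\frac{m^{3/4-\nu/2}}{(m+k)^{3/4}}\Big)^2\le Ck^{-\nu},
\]
where the last step sums two geometric series, over $m\le k$ and over $m>k$. If $\nu=1$ there is a single scale. The bound is then $Cm^{1/2}(m+k)^{-3/2}$, whose sum over $k$ is at most $C$.

For the second term of (\ref{split}), condition on $\G_{\tau(-1)}$ and write $\E'$ for the conditional expectation. Let $t\ge k-1-2m$. The pair $(X_0,Y(t))$ is conditionally Gaussian, with a covariance $\beta\in[0,\frac32]$. The conditional variance of $Y(t)$ is
\[
h=\min\big(n,(t-\tau(-1))_+\big)\ge\min\big(n,(k-3m)_+\big),
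\]
so $m+h\ge(m+k)/4$. Two Gaussian integrations by parts give
\[
\big|\E'[(X_0^2-v_0)g_m(Y(t))]\big|=\beta^2\big|\E' g_m''(Y(t))\big|
\le Cm\|\varphi_{m+h}'''\|_\infty\le\frac{Cm}{(m+k)^2}.
\]
The second term is thus at most $C\sum_m\eta_m\,m(m+k)^{-2}$ in absolute value. By (\ref{small}), this is at most $C/k$, and its sum over $k$ is at most $C$. The proof of (B) is complete.

Statement (C) follows by alternating between these examples. Let $c$ be the constant in (B). Choose $n_1<n_2<\cdots$ so large that (B) applies and
\[
b_{n_i}\le c\,2^{-i-2},\qquad (1-1/n_i)\,c\rho_{n_i}-2/n_i\ge c\rho_{n_i}/2 .
\]
Cut the time axis into stretches by a stationary renewal process in which the length $n_i^2$ has probability proportional to $2^{-i}/n_i^2$. Stretches of type $i$ then cover a fraction $2^{-i}$ of the time. Given $e_1,e_2,\ldots\in\{0,1\}$, fill the stretches independently. A stretch of type $i$ receives a segment of the example for $n_i$ if $e_i=1$, and independent standard Gaussians if $e_i=0$.

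The result is a stationary martingale difference sequence. It is ergodic, being regenerative with finite mean cycle length. Given the cuts, the sum in (\ref{H}) splits into independent centered pieces, so (\ref{Burk}) and $\bar p(1-\nu/2)\ge1$ give (\ref{H}) with a larger constant. If $p=2$, then $|\Gamma(k)|\le\sum_i2^{-i}|\Gamma_i(k)|$, where $\Gamma_i$ belongs to the $i$th example, and (\ref{cov}) follows.

The window $\{1,\dots,n_i\}$ lies inside a stretch of type $i$ with probability at least $2^{-i}(1-1/n_i)$. It meets such a stretch without lying inside it with probability at most $2^{1-i}/n_i$. Switching $e_i$ from $0$ to $1$ therefore raises $\Prob(S_{n_i}\le\sqrt{n_i})$ by at least $c\,2^{-i-1}\rho_{n_i}$, whatever the other $e_j$ are. So one of the two values of $e_i$ gives $\Delta_{n_i}\ge b_{n_i}\rho_{n_i}$. If the $e_i$ are drawn by fair coin tosses, each of these inequalities holds with probability at least $\frac12$. By Fatou's lemma, infinitely many hold with probability at least $\frac12$. Any such choice of $(e_i)$ proves (C).

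The claim of \cite{Arneodo} thus holds for martingale prices with error $O(\rho_n)$, and no smaller error can be deduced from the decay of volatility correlations alone. The examples are worst cases and are not proposed as models of a market. The martingale property cannot be weakened to a white spectrum: there are pairwise independent sequences, whose changes and squared changes are both uncorrelated, for which the central limit theorem fails \cite{Janson}. Turbulent velocities lie outside the result, since a $-\frac53$ spectrum makes the variance of an increment grow as the $\frac23$ power of the lag, whereas for a martingale with stationary increments it grows linearly.

\end{document}
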